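\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Laguerre moments and the circular Jacobi density]{Laguerre moments and the Fourier transform of the scaled circular Jacobi $\beta$ ensemble density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Shen expanded the Fourier transform of the circular Jacobi $\beta$ ensemble density, scaled about its spectrum singularity, in powers of the Fourier variable $\tau$. For general $\beta$ their derivation uses the multipoint loop equations, hypotheses on the large $N$ expansion, and computer algebra. We give a short proof based on Aomoto's integration by parts and one elementary estimate. It applies to all admissible parameters and to $0<|\tau|<\min(2\pi,\pi\beta)$. The coefficients are shown to be the moments of the Laguerre $\beta$ ensemble, evaluated at a complex number of eigenvalues. They can be computed by hand from a tridiagonal recurrence, and the difference equations found for $\beta=2$ and $4$ are the known Laguerre moment recurrences.
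\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The generalised circular Jacobi $\beta$ ensemble has eigenvalue probability density function (PDF) proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N e^{q(\theta_l-\pi)}|1-e^{i\theta_l}|^{\beta p}
\prod_{1\le j<l\le N}|e^{i\theta_l}-e^{i\theta_j}|^\beta,
\qquad 0<\theta_l<2\pi;
\end{equation}
see \cite[\S 3.9]{Fo10}. Here $\beta>0$, $q$ is real, and $\beta p>-1$ as is required for normalisation. The weight has a Fisher--Hartwig singularity at $\theta=0$. We study the Fourier coefficients $c_k=\langle\sum_{l=1}^N e^{ik\theta_l}\rangle$ of the density in the limit
\begin{equation}\label{lim}
c_\infty(\tau)=\lim_{N\to\infty,\ 2\pi k/N\to\tau}c_k,\qquad \tau\neq0 .
\end{equation}
This is the Fourier transform of the density scaled about the singularity, with the unit background subtracted (see Corollary \ref{C1}).

For $p=1$ and $q=0$, the function $1+c_\infty$ is the structure function of the circular $\beta$ ensemble. Its small $\tau$ expansion was studied in \cite{FJM00}, where the range $|\tau|<\min(2\pi,\pi\beta)$ appears, and by loop equations in \cite{WF15}. For general $p$ and $q$, Forrester and Shen \cite[Eq.~(1.25) and Prop.~4.2]{FS23} obtained the expansion
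\begin{equation}\label{exp}
c_\infty(\tau)={\rm sgn}(\tau)\sum_{j=0}^\infty h_j\tau^j+\sum_{j=0}^\infty\tilde h_j\tau^j ,
\end{equation}
together with the coefficients up to $j=5$. They map (\ref{pdf}) to the Jacobi ensemble by analytic continuation and import the loop equations of \cite{FRW17}. They suppose that the resolvent has a $1/N$ expansion whose terms depend polynomially on $k$, solve for the connected multipoint correlators by computer algebra, and take the limit term by term.

Our aim is a direct proof. Throughout we write
\begin{equation}\label{par}
u=\frac2\beta,\qquad a=p+iuq,\qquad b=p-iuq,\qquad \tau^*=\min(2\pi,\pi\beta).
\end{equation}
The coefficients will be expressed through the Laguerre $\beta$ ensemble of $M$ eigenvalues, with PDF proportional to
\begin{equation}\label{lag}
\prod_{l=1}^M\xi_l^{\lambda}e^{-\xi_l}\prod_{1\le j<l\le M}|\xi_l-\xi_j|^\beta,\qquad \xi_l>0,\quad\lambda>-1 .
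\end{equation}
Its moments $m_j(M,\lambda)=\langle\sum_{l=1}^M\xi_l^j\rangle$ are polynomials in $M$ and $\lambda$, as will be seen in Section \ref{S3}. They therefore make sense for complex $M$.

\begin{theorem}\label{T}
Let $\beta>0$, $\beta p>-1$ and $q\in\mathbb R$. For $0<|\tau|<\tau^*$ the limit (\ref{lim}) exists and is given by the absolutely convergent expansion (\ref{exp}), with
\begin{equation}\label{h}
h_j=\frac{\alpha_j-(-1)^j\overline{\alpha_j}}{2(2\pi)^j},\qquad
\tilde h_j=\frac{\alpha_j+(-1)^j\overline{\alpha_j}}{2(2\pi)^j},\qquad
\alpha_j=\frac{(-u)^j}{j!}\,m_j(-a,\beta p).
\end{equation}
In terms of $v=1-u$, $P=a(b-v)$ and $Q=a-b$,
\begin{equation}\label{table}
\begin{aligned}
\alpha_0&=-a,\qquad \alpha_1=P,\qquad 2!\,\alpha_2=P(Q+2v),\\
3!\,\alpha_3&=P\big[(Q+2v)(Q+3v)+u-P\big],\\
4!\,\alpha_4&=P\big[(Q+2v)(Q+3v)(Q+4v)+u(5Q+12v)-P(3Q+8v)\big],\\
5!\,\alpha_5&=P\big[(Q+2v)(Q+3v)(Q+4v)(Q+5v)+u(15Q^2+85Qv+116v^2+8u)\\
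&\qquad\quad-P(6Q^2+37Qv+56v^2+10u)+2P^2\big].
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\label{R1}
1.~The list (\ref{table}) is the content of \cite[Prop.~4.2]{FS23}, where $\kappa=1/u$ and $\alpha=a/u$. The arXiv version of that paper has two misprints here: the sign of the $q$ dependent term in $\alpha_1$, and $\pi^2$ in place of $\pi^3$ in $h_3$.

2.~In \cite{FS23} the range of (\ref{exp}) is described as the interval of convergence, with no lower bound on its length. That description needs qualifying. Take $p=1$, $q=0$ and use the classical structure functions listed in \cite[\S5]{FJM00}. For $\beta=2$ one has $c_\infty(\tau)=\min(|\tau|/2\pi,1)-1$, so the series terminates but is wrong for $|\tau|>2\pi$. For $\beta=1$ one has $c_\infty(\tau)=-1+|\tau|/\pi-(|\tau|/2\pi)\log(1+|\tau|/\pi)$ near the origin, so the radius of convergence is $\pi$. Thus neither entry in the minimum defining $\tau^*$ can be increased in general.
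\end{remark}

The simplification comes from multiplying resolvent factors which belong to \emph{distinct} eigenvalues but share one spectral parameter. Their averages obey a closed linear system in a single variable, so that multipoint correlators never appear. The technique is that of Aomoto \cite{Ao87}. Systems of this type for Selberg correlation integrals are due to Forrester \cite{Fo93} and Forrester and Rains \cite{FR12}, and Proposition \ref{P1} is a circular analogue of theirs in which the characteristic polynomial has exponent $-1$. What we add is its use for the limit (\ref{lim}), the estimate which justifies that limit, and the identification of the coefficients with Laguerre moments. The last of these appears not to have been noted before.

A different tridiagonal system was derived by Qu and Valk\'o \cite{QV25} from a stochastic differential equation. It determines the limiting density in position space for $q=0$ and $p>0$. Assiotis \cite{As26} has used it to find the leading large distance behaviour for $p=1$. Finite size corrections in position space, for $\beta=1$ and even $\beta$, are the subject of \cite{FS26}. We use none of these results.

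In Section \ref{S2} we prove that the limit exists and has an expansion of the form (\ref{exp}). The coefficients are identified and computed in Section \ref{S3}, which completes the proof of Theorem \ref{T}. No outside result is used in these two sections. Section \ref{S4} recovers the difference equations of \cite{FS23} for $\beta=2$ and $4$, and Section \ref{S5} collects some consequences.

\section{An approach by Aomoto's method}\label{S2}

\subsection{A closed linear system}
Put $x_l=e^{i\theta_l}$, and for $|s|<1/2$ define
\[
y_l=\frac{s x_l}{1-s(x_l-1)},\qquad
A_n(s)=\langle y_1\cdots y_n\rangle=\sum_{j\ge n}\gamma_{n,j}s^j,\qquad A_0=1 .
\]
We set $\gamma_{n,j}=0$ for $n>j$. Since $\gamma_{1,j+1}=\langle x_1(x_1-1)^j\rangle$, the binomial theorem gives
\begin{equation}\label{binom}
c_k=\sum_{j=0}^{k-1}N\binom{k-1}{j}\gamma_{1,j+1},\qquad k\ge1 .
\end{equation}
We will take the limit (\ref{lim}) in this finite sum by dominated convergence.

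\begin{proposition}\label{P1}
For $1\le n\le N$, with the middle term absent when $n=N$,
\begin{equation}\label{sys}
(1+s)\Big(bA_n+\frac un sA_n'\Big)+(N-n)(A_n+A_{n+1})+(a+n-1)s(A_{n-1}+A_n)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=(y_1-s)y_2\cdots y_n$. The factor $y_1-s$ vanishes at $x_1=1$, and $\beta p>-1$. Hence $f$ times the PDF vanishes at $\theta_1=0$ and $2\pi$, and its $\theta_1$ derivative has only integrable singularities. Applying $-iu\,\partial/\partial\theta_1=ux_1\partial/\partial x_1$ to this product and integrating gives
\begin{equation}\label{ibp}
\Big\langle ux_1\frac{\partial f}{\partial x_1}\Big\rangle
+\Big\langle f\,\frac{bx_1+a}{x_1-1}\Big\rangle
+\sum_{l=2}^N\Big\langle f\,\frac{x_1+x_l}{x_1-x_l}\Big\rangle=0 .
\end{equation}
From the definition of $y_l$ we have
\begin{gather*}
x_1\frac{\partial y_1}{\partial x_1}=s(1+s)\frac{\partial y_1}{\partial s},\qquad
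(y_1-s)\frac{bx_1+a}{x_1-1}=b(1+s)y_1+as(1+y_1),\\
\frac{x_1+x_l}{x_1-x_l}=\frac{y_1+y_l+2y_1y_l}{y_1-y_l}.
\end{gather*}
By the symmetry of the PDF, the first term of (\ref{ibp}) is therefore $(u/n)s(1+s)A_n'$. The second is $b(1+s)A_n+as(A_{n-1}+A_n)$.

In the $l$th term of the sum, $f$ may be replaced by its antisymmetric part under $\theta_1\leftrightarrow\theta_l$. For $l>n$ this replaces $y_1-s$ by $(y_1-y_l)/2$, and the term equals $A_n+A_{n+1}$. For $2\le l\le n$ it replaces $(y_1-s)y_l$ by $s(y_1-y_l)/2$, and the term equals $s(A_{n-1}+A_n)$. Adding up gives (\ref{sys}).
\end{proof}

Write $e_{n,j}=b+uj/n$ and $D_{n,j}=N-n+e_{n,j}$. The coefficient of $s^{j+1}$ in (\ref{sys}) reads
\begin{equation}\label{rec}
D_{n,j+1}\gamma_{n,j+1}+(N-n)\gamma_{n+1,j+1}
=-(a+n-1)(\gamma_{n-1,j}+\gamma_{n,j})-e_{n,j}\gamma_{n,j}.
\end{equation}
Multiply this by $N^j$, and use induction upwards on $j$ and, for each $j$, downwards on $n$. It follows that the limits $g_{n,j}=\lim_{N\to\infty}N^j\gamma_{n,j}$ exist. They are the polynomials in $a,b,u$ determined by
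\begin{equation}\label{grec}
g_{n,j+1}+g_{n+1,j+1}=-(a+n-1)(g_{n-1,j}+g_{n,j})-\Big(b+\frac{uj}n\Big)g_{n,j}\qquad(n\ge1,\ j\ge0),
\end{equation}
with $g_{0,j}=\delta_{j,0}$ and $g_{n,j}=0$ for $n>j$. Consequently, as $k/N\to t>0$ with $j$ fixed,
\begin{equation}\label{term}
N\binom{k-1}{j}\gamma_{1,j+1}\to\alpha_jt^j,\qquad \alpha_j:=\frac{g_{1,j+1}}{j!}.
\end{equation}
That these $\alpha_j$ are the ones in (\ref{h}) is shown in Section \ref{S3}.

\subsection{A uniform bound}
Let $\mu=\max(1,u)$, so that $\tau^*=2\pi/\mu$.

\begin{proposition}\label{P2}
Let $0<r<1/\mu$. There is a summable sequence $\{B_j\}$, independent of $N$ and $k$, such that
\[
N\binom{k-1}{j}|\gamma_{1,j+1}|\le B_j\qquad\text{for } 0\le j<k\le r(N-1).
\]
\end{proposition}

\begin{proof}
Below, $K$ denotes constants depending only on $a,u,r$, and $K_L$ denotes constants which may also depend on a positive integer $L$. For $1\le n\le j\le r(N-1)$ we have ${\rm Re}\,e_{n,j}\ge p+u>0$, and so $|D_{n,j}|\ge N-n$. For such indices put
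\[
U_{n,j}=\gamma_{n,j}+\frac{N-n}{D_{n,j}}\gamma_{n+1,j},
\]
and put $U_{0,j}=0$. Then
\begin{equation}\label{U}
|\gamma_{n,j}|\le\sum_{m=n}^j|U_{m,j}|,\qquad
\gamma_{n,j}+\gamma_{n+1,j}=U_{n,j}+\frac{e_{n,j}}{D_{n,j}}\gamma_{n+1,j}.
\end{equation}
Also $|(a+n)e_{n,j}/D_{n,j}|\le K$, since the numerator is at most $(|a|+1)(|b|+u)j$ in modulus and $|D_{n,j}|\ge(1-r)j$.

Now let $j\ge1$ and $j+1\le r(N-1)$. The left side of (\ref{rec}) is $D_{n,j+1}U_{n,j+1}$. On the right side use (\ref{U}), or $\gamma_{0,j}=0$ when $n=1$. This shows that for $1\le n\le j+1$,
\begin{equation}\label{step}
(N-j-1)|U_{n,j+1}|\le(n+K)|U_{n-1,j}|+\Big(\frac{uj}n+K\Big)\sum_{m=n}^j|U_{m,j}| .
\end{equation}
Set $S_j=\sum_{n=1}^jn^L|U_{n,j}|$. Multiply (\ref{step}) by $n^L$ and sum over $n$. Since $\sum_{n=1}^m n^{L-1}\le m^{L-1}+m^L/L$, and likewise with $L+1$ in place of $L$, the coefficient of $m^L|U_{m,j}|$ on the right is at most
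\[
(m+1+K)\Big(1+\frac1m\Big)^L+uj\Big(\frac1m+\frac1L\Big)+K\Big(1+\frac mL\Big)
\le m+\frac{uj}m+\frac{u+K}L\,j+K_L .
\]
The function $m+uj/m$ is convex on $1\le m\le j$. It is therefore bounded by its larger endpoint value, which is at most $\mu j+1+u$. Fix $L$ so large that $\nu:=\mu+(u+K)/L<1/r$. We have shown that
\[
(N-j-1)S_{j+1}\le(\nu j+K_L)S_j .
\]
By (\ref{rec}) with $j=0$ we have $S_1=|a/D_{1,1}|\le|a|/(N-1)$, and by (\ref{U}) we have $|\gamma_{1,j+1}|\le S_{j+1}$. Hence
\[
N\binom{k-1}{j}|\gamma_{1,j+1}|
\le2|a|\prod_{l=1}^j\frac{k-l}{N-1-l}\Big(\nu+\frac{K_L}l\Big)
\le2|a|\prod_{l=1}^j r\Big(\nu+\frac{K_L}l\Big)=:B_j .
\]
This is summable because $r\nu<1$.
\end{proof}

\subsection{The scaled limit}\label{S2.3}
For $0<\tau<\tau^*$ choose $r$ with $\tau/2\pi<r<1/\mu$. Proposition \ref{P2} and (\ref{term}) allow dominated convergence in (\ref{binom}), and give the absolutely convergent series
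\begin{equation}\label{pos}
c_\infty(\tau)=\sum_{j=0}^\infty\alpha_j\Big(\frac\tau{2\pi}\Big)^j .
\end{equation}
Since $c_{-k}=\overline{c_k}$, for $-\tau^*<\tau<0$ the same formula holds with $\alpha_j$ replaced by $(-1)^j\overline{\alpha_j}$. These two statements together are (\ref{exp}), with $h_j$ and $\tilde h_j$ related to $\alpha_j$ as in (\ref{h}).

The same bound justifies calling $c_\infty$ the Fourier transform of the scaled density. Let $\rho_N(x)$ be the density in the variable $x=N\theta/2\pi$, extended to $\mathbb R$ with period $N$.

\begin{corollary}\label{C1}
Let $\rho_\infty$ be any vague limit point of the measures $\rho_N(x)\,dx$. If $\varphi$ is a Schwartz function and $\hat\varphi(\tau)=\int\varphi(x)e^{-i\tau x}dx$ has compact support in $(-\tau^*,\tau^*)$, then
\[
\int\varphi(x)\,\big(\rho_\infty(dx)-dx\big)=\frac1{2\pi}\int c_\infty(\tau)\hat\varphi(\tau)\,d\tau .
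\]
\end{corollary}

\begin{proof}
We have $\int\varphi\,(\rho_N-1)\,dx=N^{-1}\sum_{k\ne0}c_k\hat\varphi(2\pi k/N)$. The $c_k$ occurring here are uniformly bounded by Proposition \ref{P2}, so the sum tends to the stated integral. Taking for $\varphi$ the translates of one such function, with $\varphi\ge0$ everywhere and $\varphi\ge1$ on $[0,1]$, shows that $\int_x^{x+1}\rho_N$ is bounded uniformly in $x$ and large $N$. Vague convergence therefore extends to Schwartz test functions.
\end{proof}

\section{The expansion coefficients}\label{S3}

\subsection{Identification with Laguerre moments}
In this section averages refer to (\ref{lag}), and $s$ is a formal variable. Put
\[
\eta_l=\frac1{1+us\xi_l},\qquad\chi_l=1-\eta_l,\qquad[M]_n=M(M-1)\cdots(M-n+1).
\]
If $f$ is a polynomial divisible by $\xi_1$, or a power series in $s$ with such coefficients, integration by parts gives
\begin{equation}\label{ibpL}
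\Big\langle\frac{\partial f}{\partial\xi_1}\Big\rangle
+\Big\langle\Big(\frac\lambda{\xi_1}-1\Big)f\Big\rangle
+\sum_{l=2}^M\Big\langle\frac{\beta f}{\xi_1-\xi_l}\Big\rangle=0 .
\end{equation}
The terms are evaluated as in Proposition \ref{P1}, now using
\[
\frac{\partial\chi_1}{\partial\xi_1}=us\eta_1^2,\qquad
s\frac{\partial\chi_1}{\partial s}=\chi_1\eta_1,\qquad
\frac{\chi_1}{\xi_1}=us\eta_1,\qquad
\frac\beta{\xi_1-\xi_l}=\frac{2s\eta_1\eta_l}{\chi_1-\chi_l}.
\]

\begin{proposition}\label{P3}
At $a=-M$ and $b=M+u\lambda$ we have $g_{1,j+1}=(-u)^jm_j(M,\lambda)$ for all $j\ge0$.
\end{proposition}

\begin{proof}
For $1\le n\le M$ take $f=\chi_1\eta_2\cdots\eta_n$ in (\ref{ibpL}), and write $E_n=\langle\eta_1\cdots\eta_n\rangle$. The first two terms are $us(E_n+sE_n'/n)$ and $u\lambda sE_n+E_n-E_{n-1}$. After antisymmetrisation, the $l$th term of the sum is $sE_n$ for $l\le n$ and $sE_{n+1}$ for $l>n$. Thus $G_n=[M]_ns^nE_n$ satisfies
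\[
G_n+G_{n+1}+s\Big(\frac un sG_n'+(u\lambda+n-1)G_n-(M-n+1)G_{n-1}\Big)=0 .
\]
With $G_n=0$ for $n>M$, this holds for all $n\ge1$. Equating coefficients gives exactly (\ref{grec}), with the same boundary conditions. So $G_n=\sum_jg_{n,j}s^j$. Finally, $G_1=Ms\langle\eta_1\rangle=\sum_{j\ge0}(-u)^jm_js^{j+1}$.
\end{proof}

It follows that $m_j$ is a polynomial in $M$ and $\lambda$, and that Proposition \ref{P3} is an identity of polynomials. For the parameters (\ref{par}) we have $M=-a$ and $\lambda=(a+b)/u=\beta p$. This proves the formula for $\alpha_j$ in (\ref{h}).

\subsection{The low orders}
The list (\ref{table}) can be read off from (\ref{grec}). A second choice of $f$ makes the arithmetic short enough to display.

\begin{proposition}\label{P4}
Let $P_n=(a+n-1)(b+u-n)=P-(n-1)(Q+v+n-1)$. Define $\psi_{n,j}$ by $\psi_{0,j}=\delta_{j,0}$, $\psi_{n,0}=0$ for $n\ge1$, and
\begin{equation}\label{psi}
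\psi_{n,j+1}=\Big(Q+2n-u-\frac{uj}n\Big)\psi_{n,j}-\psi_{n+1,j}+P_n\psi_{n-1,j}\qquad(n\ge1,\ j\ge0).
\end{equation}
Then $j!\,\alpha_j=\psi_{1,j}$ for $j\ge1$.
\end{proposition}

\begin{proof}
Both sides are polynomials in $a$ and $b$, so we may take $a=-M$ and $b=M+u\lambda$. Use $f=\chi_1\cdots\chi_n$ in (\ref{ibpL}), and write $F_n=\langle f\rangle$. The first two terms are $us(F_{n-1}-F_n-sF_n'/n)$ and $u\lambda s(F_{n-1}-F_n)-F_n$. The $l$th term of the sum is zero for $l\le n$, and is $s(F_{n-1}-2F_n+F_{n+1})$ for $l>n$. Thus $\Psi_n=(-1)^n[M]_nF_n$, taken to be zero for $n>M$, satisfies
\[
\Psi_n=s\Big((Q+2n-u)\Psi_n-\frac un s\Psi_n'-\Psi_{n+1}+P_n\Psi_{n-1}\Big),
\]
which is (\ref{psi}). Finally, $\Psi_1=-M\langle\chi_1\rangle=\sum_{j\ge1}(-u)^jm_js^j$.
\end{proof}

We have $\alpha_0=g_{1,1}=-a$ and $\psi_{1,1}=P$. For $j\ge1$ the case $n=1$ of (\ref{psi}) reads
\[
\psi_{1,j+1}=\big(Q+2-(j+1)u\big)\psi_{1,j}-\psi_{2,j}.
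\]
The only other nonzero entries needed to reach $\psi_{1,5}$ are
\begin{gather*}
\psi_{2,2}=PP_2,\qquad\psi_{2,3}=2PP_2(Q+2v+1),\qquad\psi_{3,3}=PP_2P_3,\\
\psi_{2,4}=PP_2\,(3Q^2+14Qv+16v^2+7Q+12v+8-2P).
\end{gather*}
Substituting these, with $u+v=1$, gives (\ref{table}) line by line. The proof of Theorem \ref{T} is complete. \qed

\section{The cases $\beta=2$ and $\beta=4$}\label{S4}

For these two values, \cite{FS23} also gives scalar difference equations for $\{h_j\}$ and $\{\tilde h_j\}$. They are obtained there by scaling differential equations for the Cauchy and Jacobi densities. By Theorem \ref{T} they are instances of two published recurrences for $m_j=m_j(M,\lambda)$, which we now quote.

For $\beta=2$ and $k\ge1$, Haagerup and Thorbj{\o}rnsen \cite[Th.~8.2]{HT03} proved that
\begin{equation}\label{HT}
(k+2)m_{k+1}=(2k+1)(2M+\lambda)m_k+(k-1)(k^2-\lambda^2)m_{k-1}.
\end{equation}
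For $\beta=4$ and $k\ge4$, with $\Lambda=4M+\lambda$ and $\tilde\lambda=\lambda(\lambda-2)$, Rahman and Forrester \cite[Prop.~3.3]{RF21} proved that
\begin{equation}\label{RF}
\begin{aligned}
&(k+1)m_k-(4k-1)\Lambda m_{k-1}
+\big[(2k-3)(\tilde\lambda+2\Lambda^2)-(k-1)(5k^2-11k+4)\big]m_{k-2}\\
&\quad+\Lambda\big[2(k-3)(5k^2-19k+16)-(4k-11)\tilde\lambda\big]m_{k-3}\\
&\quad+(k-4)\big[\tilde\lambda-4(k-3)(k-4)\big]\big[\tilde\lambda-(k-1)(k-3)\big]m_{k-4}=0 .
\end{aligned}
\end{equation}
Both are polynomial identities in $M$ and $\lambda$, so they remain true at $M=-a$, $\lambda=\beta p$.

\begin{corollary}\label{C2}
For $\beta=2$ or $4$, each of the sequences $(-\pi\beta)^jj!\,h_j$ and $(-\pi\beta)^jj!\,\tilde h_j$ satisfies (\ref{HT}) or (\ref{RF}) respectively, with $\lambda=\beta p$ and $\beta M+\lambda=-2iq$. For $\beta=2$ we have $\tilde h_j=0$ for all $j\ge1$.
\end{corollary}

\begin{proof}
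By (\ref{h}) the two sequences are $\frac12\big(m_j\mp(-1)^j\overline{m_j}\big)$. Since $\lambda$ is real and $\beta M+\lambda=-2iq$ is imaginary, $(-1)^j\overline{m_j}$ satisfies the same recurrence as $m_j$. For $\beta=2$, $\alpha_1=p^2+q^2$ is real, so $\tilde h_1=0$. The case $k=1$ of (\ref{HT}) does not involve $m_0$, and the remaining $\tilde h_j$ vanish by induction.
\end{proof}

Write $h_{n-1}=\pi i^nd_n/(n-1)!$, which amounts to replacing $m_j$ by $(-i\pi\beta)^jd_{j+1}$. Then (\ref{HT}) becomes
\[
(n+2)d_{n+2}=\frac q\pi(2n+1)d_{n+1}+\frac{n-1}{\pi^2}\Big(p^2-\frac{n^2}4\Big)d_n ,
\]
which is the recurrence of \cite[Prop.~2.10]{FS23}. In the same way (\ref{RF}), with $k=n+3$ and $\tilde\lambda=-8(p-2p^2)$, becomes the recurrence of \cite[Prop.~3.2]{FS23}. All the initial conditions, including those for $\tilde h_j$, are supplied by (\ref{table}).

\section{Discussion}\label{S5}

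For $0<\tau<\tau^*$, Theorem \ref{T} can be summarised as
\[
c_\infty(\tau)=\Big\langle\sum_{l=1}^Me^{-\tau\xi_l/(\pi\beta)}\Big\rangle
\Big|_{M=-p-2iq/\beta,\ \lambda=\beta p},
\]
where the Laguerre average is expanded in $\tau$ before $M$ is substituted. In particular, the structure function of the circular $\beta$ ensemble corresponds to $M=-1$ and $\lambda=\beta$. In that case $P=u$ and $Q=0$, and with $t=|\tau|/2\pi$ the list (\ref{table}) gives
\[
1+c_\infty(\tau)=ut\Big(1+(1-u)t+(1-u)^2t^2+(1-u)\big(1-\tfrac{11}6u+u^2\big)t^3+\cdots\Big),
\]
in agreement with \cite{FJM00}.

Proposition \ref{P4} shows that for every $j\ge1$ the coefficient $\alpha_j$ is a polynomial in $P$, $Q$ and $u$ which is divisible by $P$. For $q=0$ it therefore depends on $p$ only through $p(p+u-1)$. In (\ref{table}) the expression for $\alpha_j$, $1\le j\le5$, is homogeneous of degree $j+1$ when $Q,v$ are given degree one and $P,u$ degree two. This is the $\beta\leftrightarrow4/\beta$ functional equation of \cite{FS23} at these orders, since $(a,b,u)\mapsto(-a/u,-b/u,1/u)$ multiplies $Q,v$ by $-1/u$ and $P,u$ by $1/u^2$.

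It was observed in \cite{FS23} that the low order polynomials in $u$ arising from these coefficients have their zeros on the unit circle. Whether this persists at all orders is not addressed here. By Theorem \ref{T} it is a question about the moment polynomials of the Laguerre $\beta$ ensemble.

\end{document}
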